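\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\w}{\omega}
\newcommand{\IP}{\mathbb P}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\forces}{\Vdash}
\newcommand{\hot}{\mathfrak}
\newcommand{\Split}{\mathit{Split}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cf}{\mathrm{cf}}

\title[Products of Menger spaces]{Products of Menger spaces without the Lindel\"of assumption}
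\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zdomskyy proved that in the Miller model every Lindel\"of product of two Menger
spaces is Menger. We show that in this model a finite product of Menger spaces has
the Menger property for countable covers whenever its Lindel\"of number is less than
$\hot c$. This bound is optimal if the ground model is $L$. If the Miller forcing is
iterated up to a measurable cardinal, then no assumption on the product is needed.
For spaces of weight at most $\hot c$, the statement with no assumption on the product
is equiconsistent with the existence of a weakly compact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

A topological space is \emph{Menger} if, given open covers $\U_n$, $n\in\w$, one can
select finite families $\V_n\subset\U_n$ which together cover the space. If this is
required only for countable covers $\U_n$, the space is \emph{countably Menger}. Thus
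a space is Menger if and only if it is both Lindel\"of and countably Menger. The
\emph{Lindel\"of number} $L(Z)$ is the least infinite cardinal $\mu$ such that each
open cover of $Z$ has a subcover of size at most $\mu$. No separation axioms are
assumed unless they are mentioned.

Two Menger sets of reals can have a non-Menger product. By
\cite[Theorems~2.1 and 2.14]{STZ21} this happens if $\hot d\leq\hot r$, and also if some
union of fewer than $\hot d$ Menger sets of reals is not Menger. In the other direction,
Zdomskyy \cite{Zdo18} proved that in the Miller model the product of two Menger spaces
is Menger \emph{provided that it is Lindel\"of}. The same proviso appears in the later
result of \cite{RZ25} on products of Hurewicz and Menger spaces in the Laver model.
It cannot simply be deleted, because in ZFC there are Menger spaces with a
non-Lindel\"of product \cite[\S 3]{Tod95}. That example, however, does not decide whether
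products of Menger spaces must retain the other half of the Menger property, that is,
whether they are countably Menger. This is the question we study.

The \emph{Miller model} is obtained from an arbitrary model of GCH by forcing with
$\IP_{\w_2}$, where $\IP_\lambda$ denotes the countable support iteration of length
$\lambda$ of the Miller forcing \cite{Mil84}. It satisfies $\hot d=\hot c=\w_2$.

\begin{theorem}\label{main1}
In the Miller model, let $Z$ be a product of finitely many Menger spaces. Suppose that
$L(Z)<\hot c$, or that all factors except possibly one are hereditarily Lindel\"of.
Then $Z$ is countably Menger and $L(Z)\leq\w_1$.
\end{theorem}

The case $L(Z)=\w$ is the main theorem of \cite{Zdo18}. The value $L(Z)=\w_1$ does occur.
Indeed, a set of reals of size $\w_1<\hot d$ is Menger in both the left and the right
Sorgenfrey topology, and the diagonal is closed and discrete in the product of these
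two spaces.

Our main result says that a longer iteration removes all assumptions on the product.

\begin{theorem}\label{main2}
Assume CH, let $\kappa$ be weakly compact, and let $G$ be $\IP_\kappa$-generic over $V$.
In $V[G]$, where $\hot c=\kappa=\w_2$, let $Z$ be a product of finitely many Menger spaces.
\begin{enumerate}
\item If $L(Z)\leq\hot c$, in particular if the factors have weight at most $\hot c$, then
$Z$ is countably Menger and $L(Z)\leq\w_1$.
\item If $\kappa$ is measurable in $V$, then $Z$ is countably Menger.
\item If $\kappa$ is strongly compact in $V$, then $Z$ is countably Menger and
$L(Z)\leq\w_1$.
\end{enumerate}
\end{theorem}

The last item also contributes to the problem of bounding the Lindel\"of number of a
product of two Lindel\"of spaces, see \cite[\S 7]{Tal11}, where it is suggested to try
factors with stronger covering properties.

The next theorem shows that the restriction in Theorem~\ref{main1} and a large cardinal
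in Theorem~\ref{main2} are both needed. The principle $\square(\kappa)$ is recalled before
Lemma~\ref{coherent}. By \cite{Tod87} it holds for every regular $\kappa\geq\w_2$ which
is not weakly compact in $L$.

\begin{theorem}\label{main3}
Let $\kappa$ be regular, $\w_2\leq\kappa\leq\hot d$, and assume $\square(\kappa)$. Then there
are zero-dimensional Hausdorff Menger spaces $X_0,X_1$ of weight $\kappa$ such that
$X_0\times X_1$ has a clopen discrete subspace of size $\kappa$.
\end{theorem}

A space with a closed discrete subspace of size $\hot d$ is not countably Menger. Hence
in the Miller model over $L$ the inequality $L(Z)<\hot c$ in Theorem~\ref{main1} cannot be
relaxed to $L(Z)\leq\hot c$. In that model a product of two Menger spaces of weight
$\hot c$ can even be mapped continuously onto $\w^\w$. We also get an exact consistency
strength, with no assumption on the size of the continuum.

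\begin{corollary}\label{equicon}
The statement ``the product of any two regular Menger spaces of weight at most $\hot c$ is
countably Menger'' is equiconsistent with the existence of a weakly compact cardinal.
\end{corollary}

From \cite{Zdo18} we take the idea of playing a boundedness theorem of \cite{MTZ14} against
an analog of \cite[Lemma~14]{Lav76}. The reduction to sets of reals used in \cite{Zdo18}
requires a Lindel\"of product, so we work with uncountable families of open sets directly.
The main new ingredients are Lemma~\ref{fusion}, a version of Laver's lemma for subsets of
an arbitrary set in which the relevant coordinates are chosen during the fusion, and
Proposition~\ref{key}, which treats all factors at once. Lifting elementary embeddings is a
familiar tool in the study of Lindel\"of spaces, see, e.g., \cite{Tal95}. The closest
predecessor of Theorem~\ref{main3} is due to Usuba \cite{Usu18}, who obtained from CH and
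$\square(\w_2)$ two regular Lindel\"of spaces whose product has a closed discrete subspace
of size greater than $\hot c$. The idea of combining a tree given by $\square(\w_2)$ with
the two Sorgenfrey topologies comes from his work.

The following problems are left open.

\begin{question}
Is there a ground model of GCH such that in the corresponding Miller model all products of
two Menger spaces are countably Menger? Can the large cardinal assumptions in items (2) and
(3) of Theorem~\ref{main2} be weakened?
\end{question}

We refer to \cite{Bla10} for cardinal characteristics, to \cite{Bau83} for iterated forcing,
and to \cite{Kan03} for large cardinals.

\section{Proofs}

Both conclusions of Theorems~\ref{main1} and \ref{main2} will be derived from a single
property.

\begin{definition}
A sequence $\la\U_n:n\in\w\ra$ of covers of $Z$ is \emph{$\w_1$-bounded} if
$Z=\bigcup_{\xi<\w_1}Z_\xi$, where for all $\xi$ and $n$ the set $Z_\xi$ is covered by
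finitely many elements of $\U_n$.
\end{definition}

\begin{lemma}\label{basics}
\begin{enumerate}
\item If all sequences of open covers of $Z$ are $\w_1$-bounded, then $L(Z)\leq\w_1$. If
$\w_1<\hot d$ and all sequences of countable open covers of $Z$ are $\w_1$-bounded, then
$Z$ is countably Menger.
\item If $\hot u=\w_1<\hot g$, then every sequence of open covers of a Menger space $X$ is
$\w_1$-bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For the first statement consider constant sequences. For the second one write
$\U_n=\{U^n_m:m\in\w\}$ and pick $b_\xi\in\w^\w$ with
$Z_\xi\subset\bigcup_{m\leq b_\xi(n)}U^n_m$ for all $n$. If $b$ is not dominated by any
$b_\xi$, then the sets $U^n_m$ with $m\leq b(n)$ cover $Z$.

2. We may assume that $\U_n=\{U^n_m:m\in\w\}$. For $x\in X$ put
$f_x(n)=\min\{m:x\in U^n_m\}$ and $K_x=\{f\in\w^\w:\forall n\,(f(n)\leq f_x(n))\}$.
If $W\subset\w^\w$ is an open set containing the compact set $K_x$, then for some $n_0$ we
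have $K_{x'}\subset W$ for all $x'\in\bigcap_{n<n_0}U^n_{f_x(n)}$. Thus
$\{x:K_x\subset W\}$ is open. Given a sequence of covers of $Y=\bigcup_{x\in X}K_x$ by open
subsets of $\w^\w$, let $W$ range over the finite unions from each cover and apply the
Menger property of $X$. This shows that $Y$ is Menger.

By \cite[Theorem~4.4]{MTZ14}, if $\hot u<\hot g$, then a Menger subspace of a
$G_\delta$-subset of a compact Hausdorff space is covered by $\hot u$ compact subsets of that
$G_\delta$-set. So $Y$ is covered by $\w_1$ compact subsets of $\w^\w$. Let $b_\xi$,
$\xi<\w_1$, be their pointwise bounds. The sets $\{x:\forall n\,(f_x(n)\leq b_\xi(n))\}$
are as required.
\end{proof}

A \emph{Miller tree} is a nonempty tree $T$ of finite increasing sequences of natural numbers
in which every node extends to a splitting node and every splitting node has infinitely many
immediate successors. The Miller forcing consists of these trees, ordered by inclusion. We
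write $\Split(T)$ for the set of splitting nodes, call the shortest of them the \emph{stem},
and let $T_t$ be the tree of all nodes of $T$ comparable with $t$. For $p\in\IP_\lambda$ and
$t\in p(0)$, the condition $p_t$ results from $p$ by replacing $p(0)$ with $p(0)_t$.

Let $\sigma\mapsto T\la\sigma\ra$ be the bijection from $\w^{<\w}$ onto $\Split(T)$ which
preserves inclusion and the lexicographic order. Enumerate $\w^{<\w}$ as
$\{\sigma_i:i\in\w\}$ so that $\sigma$ precedes $\sigma\cat 0$ and $\sigma\cat m$ precedes
$\sigma\cat(m+1)$. We write $S\leq_nT$ if $S\subset T$ and
$S\la\sigma_i\ra=T\la\sigma_i\ra$ for all $i\leq n$. These relations witness Axiom~A. In
particular, if $\la T_n:n\in\w\ra$ is decreasing and $T_{n+1}\leq_nT_n$ for all large $n$,
then $\bigcap_nT_n$ is a Miller tree. For a finite $F\subset\lambda$, the notation
$q\leq_{F,n}p$ means that $q\leq p$ and $q\uhr\beta\forces q(\beta)\leq_np(\beta)$ for all
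$\beta\in F$.

We shall use the following standard facts. Here $G$ is $\IP_\lambda$-generic over $V$ and
$G_\alpha=G\cap\IP_\alpha$.
\begin{itemize}
\item[(F1)] For $\alpha<\lambda$, the remainder of $\IP_\lambda$ is equivalent in
$V[G_\alpha]$ to a countable support iteration of the Miller forcing \cite[\S 5]{Bau83}.
\item[(F2)] Let $p\in\IP_\lambda$, $F\in[\alpha]^{<\w}$, $n\in\w$, and let $\dot r$ be a
$\IP_\alpha$-name for an extension of $p\uhr[\alpha,\lambda)$ in the remainder. Then there
is $q\leq_{F,n}p$ such that $q\uhr\alpha\forces q\uhr[\alpha,\lambda)\leq\dot r$
\cite[\S 7]{Bau83}.
\item[(F3)] Suppose that CH holds in $V$ and $\lambda$ is $\w_2$ or inaccessible. Then
$\IP_\lambda$ is proper and $\lambda$-c.c., and in $V[G]$ we have
$\hot u=\w_1<\hot g=\hot d=\hot c=\lambda=\w_2$. Moreover, P-points of $V$ generate
ultrafilters in $V[G]$, so every subset of $\w$ in $V[G]$ contains or is disjoint from an
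element of $[\w]^\w\cap V$. See \cite{BS89} and \cite[\S 11.9]{Bla10}.\footnote{These sources
deal with $\lambda=\w_2$, and the proofs for inaccessible $\lambda$ are the same. P-points
are preserved by iterations of any length. Any $\w_1$ groupwise dense families reflect to
some $V[G_\alpha]$ by the $\lambda$-c.c., and the range of the next Miller real belongs to
all of them. Finally, $\lambda$ becomes $\w_2$ because the set of reals of $V[G_\alpha]$ has
size $\w_1$ in $V[G_{\alpha+\w_1}]$.}
\end{itemize}

The next lemma is the Miller counterpart of a part of \cite[Lemma~6]{Lav76}.

\begin{lemma}\label{decision}
Let $p\in\IP_\lambda$, $F\in[\lambda]^{<\w}$, $n\in\w$, and let $\dot a$ be a name for an
element of a finite set $A\in V$. Then there are $q\leq_{F,n}p$ and $A'\subset A$ such that
$|A'|\leq(n+1)^{|F|}$ and $q\forces\dot a\in A'$.
\end{lemma}
\begin{proof}
First consider a single Miller tree $T$ and a Miller name $\dot b$ for an element of $A$.
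For every $i\leq n$ and every $m$ with $\sigma_i\cat m\notin\{\sigma_0,\ldots,\sigma_n\}$
choose a Miller subtree of $T_{T\la\sigma_i\cat m\ra}$ deciding $\dot b$. For each $i$ keep
infinitely many of these subtrees, all giving the same value. The union $S$ of the kept trees
satisfies $S\leq_nT$ and leaves at most $n+1$ possible values for $\dot b$.

Now use induction on $|F|$, for all $\lambda$ and $A$ simultaneously. If $F=\emptyset$, let
$q$ decide $\dot a$. Otherwise let $\beta=\max F$. Applying (F2) to a name for a condition
in the remainder which decides $\dot a$, we get $p'\leq_{F,n}p$ and a $\IP_{\beta+1}$-name
$\dot b$ with $p'\forces\dot a=\dot b$. By the first paragraph there are $\IP_\beta$-names
$\dot S$ for a tree and $\dot B$ for an element of $[A]^{\leq n+1}$ such that $p'\uhr\beta$
forces ``$\dot S\leq_np'(\beta)$ and $\dot S\forces\dot b\in\dot B$''. By the inductive
hypothesis, some $q'\leq_{F\setminus\{\beta\},n}p'\uhr\beta$ leaves at most $(n+1)^{|F|-1}$
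possible values for $\dot B$. Let $A'$ be their union and
$q=q'\cat\dot S\cat p'\uhr[\beta+1,\lambda)$.
\end{proof}

In the next two statements $V$ is any model of ZFC, $M$ is an inner model of $V$ closed under
$\w$-sequences (possibly $M=V$), and $\IP$ is $\IP_\lambda$ as computed in $M$, for some
$\lambda\geq1$. The function $c$ below need not belong to $M$.

\begin{lemma}\label{fusion}
Let $J\in M$, let $\dot z\in M$ be a $\IP$-name for a subset of $J$, and let $c$ assign a
countable set $c(u)\subset J$ to each $u\in\mathcal P(J)\cap M$. Then for every $p\in\IP$
there are $q\leq p$ and finite sets $U_s\subset\mathcal P(J)\cap M$, $s\in\Split(q(0))$, with
the following property. For every $s\in\Split(q(0))$ and every finite $e\subset J$, all but
finitely many immediate successors $t$ of $s$ in $q(0)$ satisfy
$$q_t\forces\exists u\in U_s\;\big(\dot z\cap e\cap c(u)=u\cap e\cap c(u)\big).$$
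\end{lemma}
\begin{proof}
We construct conditions $p^\sigma$, $\sigma\in\w^{<\w}$, starting with $p^\emptyset=p$. When
$p^\sigma$ has been chosen, we fix an enumeration of $\supp(p^\sigma)\setminus\{0\}$ in type
at most $\w$ and denote the stem of $p^\sigma(0)$ by $s_\sigma$. Let $n=|\sigma|$, let
$F_\sigma$ consist of the first $n$ elements of each of the sets
$\supp(p^\tau)\setminus\{0\}$, $\tau\subset\sigma$, and put $k=(n+1)^{|F_\sigma|}$.

For a finite $e\subset J$ let $K_e$ be the set of those
$\la u_l:l<k\ra\in\mathcal P(J)^k\cap M$ for which there are infinitely many immediate
successors $t$ of $s_\sigma$ in $p^\sigma(0)$ such that
$$\exists r\leq_{F_\sigma,n}p^\sigma_t\;\big(r\forces\dot z\cap e\in\{u_l\cap e:l<k\}\big).$$
Membership in $K_e$ depends only on the sets $u_l\cap e$. Therefore $K_e$ is clopen in the
product topology, and it is nonempty by Lemma~\ref{decision} and the pigeonhole principle.
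Also $K_{e'}\subset K_e$ whenever $e\subset e'$. By compactness, applied in $M$, some tuple
belongs to all the sets $K_e$. Let $U_{s_\sigma}$ be the set of its entries.

Write $\bigcup\{c(u):u\in U_{s_\sigma}\}$ as an increasing union of finite sets $e^\sigma_m$,
$m\in\w$. Choose pairwise distinct immediate successors $t^\sigma_m$ of $s_\sigma$ and
conditions $p^{\sigma\cat m}\leq_{F_\sigma,n}p^\sigma_{t^\sigma_m}$ such that
\begin{equation}\label{eq1}
p^{\sigma\cat m}\forces\exists u\in U_{s_\sigma}\;(\dot z\cap e^\sigma_m=u\cap e^\sigma_m).
\end{equation}
This completes the construction. The family $\la p^\sigma:\sigma\in\w^{<\w}\ra$ is countable
and thus belongs to $M$, where we now define $q$.

Let $q(0)$ be the tree of all initial segments of the nodes $s_\sigma$. It is a Miller tree,
its splitting nodes are the $s_\sigma$, and the immediate successors of $s_\sigma$ are the
$t^\sigma_m$. Also $q(0)_{s_\sigma}\subset p^\sigma(0)$. Below $q(0)$, let $\dot g$ name the
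element $g$ of $\w^\w$ for which the first generic real equals $\bigcup_ns_{g\uhr n}$. For
$\beta\geq1$ in the countable set $\bigcup_\sigma\supp(p^\sigma)$, let $q(\beta)$ be a name for
$\bigcap_np^{\dot g\uhr n}(\beta)$ if this is a Miller tree, and for the trivial condition
otherwise. The remaining coordinates of $q$ are trivial.

We check by induction on $\beta\geq1$ that $q_{s_\sigma}\uhr\beta\leq p^\sigma\uhr\beta$ for all
$\sigma$. Only the step from $\beta$ to $\beta+1$ needs an argument. A generic filter containing
$q\uhr\beta$ contains all the conditions $p^{g\uhr n}\uhr\beta$, so the trees
$T_n=p^{g\uhr n}(\beta)$ decrease. Either all of them are trivial, or $\beta\in F_{g\uhr n}$ and
hence $T_{n+1}\leq_nT_n$ for all large $n$. In both cases $\bigcap_nT_n$ is a Miller tree, so
$q(\beta)$ extends every $T_n$, as required.

It follows that $q_{t^\sigma_m}=q_{s_{\sigma\cat m}}\leq p^{\sigma\cat m}$. Given a finite $e$,
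for all large $m$ we have $e\cap c(u)\subset e^\sigma_m$ for every $u\in U_{s_\sigma}$. It
remains to apply (\ref{eq1}).
\end{proof}

Let $I$ be a set and $1\leq d<\w$. Suppose that we are given sets $I_n\subset I$, $n\in\w$, and
families $\CC_k$, $k<d$, of countable subsets of $I$. We consider the following condition.
\begin{itemize}
\item[$(*)$] If $u_0,\ldots,u_{d-1}\subset I$ and each $u_k$ meets all elements of $\CC_k$, then
$\bigcap_{k<d}u_k$ meets every $I_n$.
\end{itemize}
A set $a\subset I$ in an extension of $V$ is \emph{$\CC_k$-bounded over $V$} if for every
sequence $\la c_l:l\in\w\ra\in V$ of elements of $\CC_k$ there is a sequence
$\la e_l:l\in\w\ra\in V$ of finite sets $e_l\subset c_l$, all of which meet $a$.

\begin{proposition}\label{key}
Suppose that $I\in M$ and that $\la I_n:n\in\w\ra,\la\CC_k:k<d\ra\in V$ satisfy $(*)$ in $V$.
Let $H$ be $\IP$-generic over $V$, and for $k<d$ let $a_k\in M[H]$ be $\CC_k$-bounded over $V$.
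Then there is a sequence $\la E_n:n\in\w\ra\in V$ of finite sets $E_n\subset I_n$ such that
$$\Big\{n\in\w:E_n\cap\bigcap_{k<d}a_k\neq\emptyset\Big\}$$
meets every element of $[\w]^\w\cap V$.
\end{proposition}
\begin{proof}
We work in $V$. Let $\dot a_k\in M$ be names, and let $p$ be any condition forcing that they
are bounded as above. It suffices to find an extension of $p$ which forces the conclusion.

Identify $d$-tuples $u=\la u_k:k<d\ra$ of subsets of $I$ with subsets of $J=d\times I$, and let
$\dot z$ name $\la\dot a_k:k<d\ra$. Call $u$ \emph{bad} if there are $k(u)<d$ and
$c_u\in\CC_{k(u)}$ with $u_{k(u)}\cap c_u=\emptyset$. In this case fix such a pair and set
$c(u)=\{k(u)\}\times c_u$. Otherwise call $u$ \emph{good}. For a good $u$ use $(*)$ to pick
$i_n(u)\in I_n\cap\bigcap_ku_k$ for all $n$, and set $c(u)=d\times\{i_n(u):n\in\w\}$.

Lemma~\ref{fusion} gives $q\leq p$ and sets $U_s$, whose union $U$ is countable. By boundedness
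there are $q'\leq q$ and finite sets $e_u\subset c_u$, for all bad $u\in U$, such that
\begin{equation}\label{eq2}
q'\forces\dot a_{k(u)}\cap e_u\neq\emptyset\quad\text{for all bad }u\in U.
\end{equation}
Write $U=\{u^m:m\in\w\}$ and put $E_n=\{i_n(u^m):m\leq n,\ u^m\text{ is good}\}$.

Let $r\leq q'$ and $B\in[\w]^\w$. The stem $s$ of $r(0)$ is a splitting node of $q(0)$. Pick
$n\in B$ with $U_s\subset\{u^m:m\leq n\}$, and let
$$e=d\times\Big(E_n\cup\bigcup\{e_u:u\in U_s\text{ is bad}\}\Big).$$
Since $s$ has infinitely many immediate successors in $r(0)$, for one of them, say $t$, the
condition $r_t\leq q_t$ forces that $\dot z$ agrees with some $u\in U_s$ on $e\cap c(u)$. Such a
$u$ cannot be bad, because agreement on $\{k(u)\}\times e_u$ would contradict (\ref{eq2}). So
$u$ is good, and agreement on $d\times\{i_n(u)\}$ means that $i_n(u)\in E_n$ belongs to all the
$\dot a_k$. Thus $r_t\forces E_n\cap\bigcap_k\dot a_k\neq\emptyset$. As $r$ and $B$ were
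arbitrary, $q'$ is as required.
\end{proof}

Next we translate products into this language. Assume the hypotheses of (F3) and work in $V[G]$.
Fix Menger spaces $X_k$, $k<d$, and open covers $\U_n$, $n\in\w$, of $Z=\prod_{k<d}X_k$. For any
cardinal $\theta\geq L(Z)$ we can choose open boxes $R_i=\prod_{k<d}O^k_i$, $i<\theta$, and sets
$I_n\subset\theta$, such that $\{R_i:i\in I_n\}$ is a cover of $Z$ refining each of
$\U_0,\ldots,\U_n$. For $x\in X_k$ put $\tr_k(x)=\{i<\theta:x\in O^k_i\}$, and let
$$\CC_k=\Big\{c\in[\theta]^{\leq\w}:X_k=\bigcup_{i\in c}O^k_i\Big\}.$$
We refer to all these objects as \emph{the data}. They have three properties.
\begin{itemize}
\item[(a)] Condition $(*)$ holds with $I=\theta$. Indeed, if $u_k$ meets all elements of $\CC_k$,
then $\{O^k_i:i\notin u_k\}$ does not cover the Lindel\"of space $X_k$, so
$\tr_k(x_k)\subset u_k$ for some $x_k$. Any $i\in I_n$ with $\la x_k:k<d\ra\in R_i$ lies in
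$\bigcap_ku_k$.
\item[(b)] For each sequence $\vec c=\la c_l:l\in\w\ra$ in $\CC_k$ there is a family
$\EE_k(\vec c)\subset\prod_l[c_l]^{<\w}$ of size at most $\w_1$ such that for every $x\in X_k$
the set $\tr_k(x)$ meets all terms of some element of $\EE_k(\vec c)$. This is
Lemma~\ref{basics}(2). We include the functions $\EE_k$ in the data.
\item[(c)] For $\vec E\in\prod_n[I_n]^{<\w}$ and $B\in[\w]^\w$, the set
$$Z(\vec E,B)=\bigcap_{n\in B}\bigcup_{i\in E_n}R_i$$
is covered by finitely many elements of each $\U_m$. To see this, take $n\in B$ with $n\geq m$.
\end{itemize}
Below $\chi$ denotes a large enough regular cardinal.

\begin{lemma}\label{reflection}
Let $N\prec H(\chi)^{V[G]}$ contain the data, with $\w_1\subset N$ and $|N|=\w_1$. Put
$I=N\cap\theta$ and suppose that for some $\alpha<\lambda$ the following hold.
\begin{itemize}
\item[(i)] $I$, $\la I_n\cap N:n\in\w\ra$ and $\la\CC_k\cap N:k<d\ra$ belong to $V[G_\alpha]$.
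\item[(ii)] An $\w$-sequence of countable subsets of $I$ belongs to $N$ if and only if it belongs
to $V[G_\alpha]$.
\item[(iii)] The objects in {\rm(i)} satisfy $(*)$ in $V[G_\alpha]$.
\end{itemize}
Then $\la\U_n:n\in\w\ra$ is $\w_1$-bounded.
\end{lemma}
\begin{proof}
Let $z=\la z_k:k<d\ra\in Z$ and $a_k=\tr_k(z_k)\cap I$. If $\vec c\in V[G_\alpha]$ is a sequence in
$\CC_k\cap N$, then $\vec c\in N$ by (ii). Hence $\EE_k(\vec c)\subset N$, and so
$\EE_k(\vec c)\subset V[G_\alpha]$, again by (ii). By (b), the set $a_k$ is
$(\CC_k\cap N)$-bounded over $V[G_\alpha]$.

By (F1) we can apply Proposition~\ref{key} with $V[G_\alpha]$ in the role of both $V$ and $M$. We
get $\vec E\in V[G_\alpha]\cap\prod_n[I_n\cap N]^{<\w}$ such that
$\{n:z\in\bigcup_{i\in E_n}R_i\}$ meets every element of $[\w]^\w\cap V$. By (F3) this set contains
some $B\in[\w]^\w\cap V$, so $z\in Z(\vec E,B)$. Since $\vec E\in N$ and $V$ satisfies CH, there
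are at most $\w_1$ such pairs $\la\vec E,B\ra$. It remains to use (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{basics}(1) it suffices to find $N$ and $\alpha$ as in Lemma~\ref{reflection} for an
arbitrary sequence of open covers. If $L(Z)\leq\w_1$, we choose the data with $\theta=\w_1$.

In $V$ take $N_0\prec H(\chi)$ of size $\w_1$ which is closed under $\w$-sequences and contains
$\IP_{\w_2}$ and names for the data. Then $\alpha=N_0\cap\w_2$ is an ordinal of cofinality $\w_1$.
Let $N=N_0[G]\prec H(\chi)^{V[G]}$. By the $\w_2$-c.c., every antichain in $N_0$ is a subset of
$N_0$. Thus $I=N\cap\theta=N_0\cap\theta\in V$, and a statement about elements of $N$ holds in
$H(\chi)^{V[G]}$ if and only if the corresponding statement about their names in $N_0$ is forced
by a condition in $G\cap N_0$. All conditions in $N_0$ have their supports in $\alpha$, so
$G\cap N_0\in V[G_\alpha]$. This gives (i) and the ``only if'' part of (ii).

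By properness, every countable subset of $I$ in $V[G]$ is contained in a countable $y\subset I$
from $V$, and every such $y$ is in $N_0$. Therefore a sequence as in (ii) which lies in
$V[G_\alpha]$ is coded by an enumeration of some such $y$ in $N_0$ and by a real of $V[G_\alpha]$.
This real lies in $V[G_\beta]$ for some $\beta<\alpha$. The set of reals of $V[G_\beta]$ is an
element of $N$ of size $\w_1$, and hence a subset of $N$. This proves (ii).

To prove (iii), let $u_k\in V[G_\alpha]$ be subsets of $I$ such that $u_k$ meets all elements of
$\CC_k\cap N$. Put
$$D_k=X_k\setminus\bigcup\{O^k_i:i\in I\setminus u_k\}.$$
Every countable subset of $I\setminus u_k$ is contained in a set $y\setminus u_k$ with $y$ as above,
and $y\setminus u_k\in N$ by (ii). This has two consequences. First, $D_k\neq\emptyset$, since
otherwise some $y\setminus u_k$ would belong to $\CC_k\cap N$. Second, if $X_k$ is hereditarily
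Lindel\"of, then $D_k=X_k\setminus\bigcup_{i\in y\setminus u_k}O^k_i$ for some $y$, and hence
$D_k\in N$.

For $x\in D_k$ we have $\tr_k(x)\cap I\subset u_k$. So it is enough to find, for each $n$, an index
$i\in I_n\cap N$ such that $R_i$ meets $\prod_kD_k$. If $\theta=\w_1$, then $I_n\subset N$ and this
is clear. Suppose that $X_0,\ldots,X_{d-2}$ are hereditarily Lindel\"of, and pick $x_k\in D_k\cap N$
for $k<d-1$. The Lindel\"of space $\{x_0\}\times\dots\times\{x_{d-2}\}\times X_{d-1}$ belongs to
$N$, so it is covered by $\{R_i:i\in I_n\cap N\}$. Since it meets $\prod_kD_k$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
1. We choose the data with $\theta=\kappa$ and again verify the hypotheses of
Lemma~\ref{reflection}. Fix names for the data and, using (a), a condition $p\in G$ forcing $(*)$.
We regard $\IP_\kappa$ as a subset of $V_\kappa$, and names for subsets of $\kappa$ as subsets of
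$\kappa\times\IP_\kappa$. By the $\kappa$-c.c., countable subsets of $\kappa$ have names in
$V_\kappa$. In $V$ let
$$A=\{\la r,n,i\ra:r\forces i\in\dot I_n\},\qquad
C=\{\la r,k,\dot c\ra\in V_\kappa:r\forces\dot c\in\dot\CC_k\}.$$
The fact that $p$ forces $(*)$ is expressed by the following $\Pi^1_1$ sentence over
$\la V_\kappa,\in,\IP_\kappa,\leq,p,A,C\ra$.
\begin{quote}
For all names $\dot u_0,\ldots,\dot u_{d-1}$, all $n$, and all $q\leq p$, there is $r\leq q$ such
that either $r\forces\dot c\cap\dot u_k=\emptyset$ for some $k,\dot c$ with
$\la r,k,\dot c\ra\in C$, or $r\forces i\in\bigcap_k\dot u_k$ for some $i$ with
$\la r,n,i\ra\in A$.
\end{quote}
By weak compactness, this sentence holds in the restriction of the structure to $V_\alpha$ for
stationarily many inaccessible $\alpha<\kappa$. Choose such an $\alpha$ for which there is
$N_0\prec H(\chi)^V$ of size less than $\kappa$, containing all the objects above, with
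$N_0\cap V_\kappa=V_\alpha$. Then $\IP_\kappa\cap N_0=\IP_\alpha$, this poset is $\alpha$-c.c., and
every antichain of $\IP_\kappa$ in $N_0$ is a subset of $N_0$.

Let $N=N_0[G]$. It has size $\w_1$ in $V[G]$, and $N\cap\kappa=\alpha$. The sequences of countable
subsets of $\alpha$ which lie in $N$ are those with names in $V_\alpha$, that is, those in
$V[G_\alpha]$. This is (ii). Moreover,
\begin{align*}
I_n\cap N&=\{i<\alpha:\exists r\in G_\alpha\,(\la r,n,i\ra\in A)\},\\
\CC_k\cap N&=\{\dot c^{G_\alpha}:\dot c\in V_\alpha,\ \exists r\in G_\alpha\,(\la r,k,\dot c\ra\in C)\}.
\end{align*}
This gives (i), and the reflected sentence gives (iii).

\smallskip
2 and 3. We show that $\la\U_n:n\in\w\ra$ is $\w_1$-bounded, assuming in the measurable case that all
$\U_n$ are countable. By Lemma~\ref{basics}(1) this suffices. In $V[G]$ let
$\vec Z=\la Z_\xi:\xi<\mu\ra$, where $\mu\geq\kappa$, list all sets of the form
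$\bigcap_n\bigcup\V_n$ with $\V_n\in[\U_n]^{<\w}$. In the measurable case we take $\mu=\kappa$.

In $V$ fix an elementary embedding $j:V\to M$ with critical point $\kappa$ such that $M$ is closed under
$\kappa$-sequences and there is $Y\in M$ with
$$j[\mu]\subset Y\subset j(\mu)\quad\text{and}\quad|Y|^M<j(\kappa).$$
In the measurable case use a normal measure and $Y=\kappa$. In the strongly compact case use a fine
$\kappa$-complete ultrafilter on $[\mu]^{<\kappa}$ and let $Y$ be represented by the identity.

The first $\kappa$ steps of $j(\IP_\kappa)$ form $\IP_\kappa$, and $M[G]$ is closed under
$\w$-sequences in $V[G]$. By (F1), the remainder is equivalent in $M[G]$ to a countable support
iteration $\IP$ of the Miller forcing. Let $H$ be $\IP$-generic over $V[G]$. Since $j$ fixes
$\IP_\kappa$ pointwise, it extends to an elementary embedding $j:V[G]\to M[G][H]$.

We apply Proposition~\ref{key} to the models $M[G]\subset V[G]$, the set $I=j(\theta)$, the sets
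$j[I_n]$, and the families $\CC'_k=\{j[c]:c\in\CC_k\}$. These objects belong to $V[G]$ because
$j\uhr\theta\in V$. They satisfy $(*)$ there, as one sees by applying (a) to the sets $j^{-1}[u_k]$.

Let $z=\la z_k:k<d\ra\in j(Z)$ and $a_k=j(\tr_k)(z_k)\in M[G][H]$. Every $\w$-sequence in $\CC'_k$
from $V[G]$ has the form $j(\vec c)$ for a sequence $\vec c\in V[G]$ in $\CC_k$. Since
$|\EE_k(\vec c)|<\kappa$, each element of $j(\EE_k(\vec c))$ has the form
$j(\vec e)=\la j[e_l]:l\in\w\ra$ with $\vec e\in\EE_k(\vec c)$, and so belongs to $V[G]$. By (b) and
elementarity, $a_k$ is $\CC'_k$-bounded over $V[G]$.

The proposition now yields $\vec E\in V[G]\cap\prod_n[I_n]^{<\w}$ such that the set
$$\Big\{n\in\w:z\in\bigcup_{i\in E_n}j(R_i)\Big\}\in M[G][H]$$
meets every element of $[\w]^\w\cap V$. The latter family has size $\w_1$, so it is fixed by $j$. By
(F3) and elementarity, the displayed set contains some $B\in[\w]^\w\cap V$. Thus
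$z\in j(Z(\vec E,B))$, and by (c) we get $z\in j(Z_\xi)=j(\vec Z)_{j(\xi)}$ for some $\xi<\mu$.

We have proved that $j(Z)=\bigcup_{\eta\in Y}j(\vec Z)_\eta$. By elementarity, in $V[G]$ the space $Z$
is a union of fewer than $\kappa=\w_2$ of the sets $Z_\xi$.
\end{proof}

We turn to Theorem~\ref{main3} and fix a regular $\kappa\geq\w_2$ satisfying $\square(\kappa)$. This
means that there are clubs $C_\alpha\subset\alpha$, for limit $\alpha<\kappa$, such that
$C_\delta=C_\alpha\cap\delta$ for every limit point $\delta<\alpha$ of $C_\alpha$, while no club
$C\subset\kappa$ satisfies $C_\delta=C\cap\delta$ for all of its limit points $\delta<\kappa$. We write
$f=^*g$ if the functions $f$ and $g$ have the same domain and differ at finitely many places.

The following lemma is a known application of Todorcevic's walks \cite{Tod87}, cf.\ \cite{BL19,Kon03}.
We include a proof.

\begin{lemma}\label{coherent}
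There are functions $a_\alpha:\alpha\to\mathbb Z$, $\alpha<\kappa$, such that
$a_\alpha\uhr\beta=^*a_\beta$ whenever $\beta<\alpha$, but no $a:\kappa\to\mathbb Z$ satisfies
$a\uhr\alpha=^*a_\alpha$ for all $\alpha$.
\end{lemma}
\begin{proof}
Put $C_{\alpha+1}=\{\alpha\}$. Define $\rho(\zeta,\zeta)=0$ and
$\rho(\zeta,\alpha)=1+\rho(\zeta,\min(C_\alpha\setminus\zeta))$ for $\zeta<\alpha$. We claim that for
$0<\delta\leq\alpha$ the difference $\rho(\zeta,\alpha)-\rho(\zeta,\delta)$ has a constant value
$h(\delta,\alpha)$ on a nonempty final segment of ordinals $\zeta<\delta$. This is trivial for successor
$\delta$. For limit $\delta$ use induction on $\alpha$. If $\delta=\alpha$ or $\delta$ is a limit point of
$C_\alpha$, then $C_\delta=C_\alpha\cap\delta$ and $h(\delta,\alpha)=0$. Otherwise
$\min(C_\alpha\setminus\zeta)=\min(C_\alpha\setminus\delta)$ for all large $\zeta<\delta$, and
$h(\delta,\alpha)=1+h(\delta,\min(C_\alpha\setminus\delta))>0$.

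Let $a_\alpha(0)=0$ and $a_\alpha(\xi)=\rho(\xi,\alpha)-h(\xi,\alpha)$ for $0<\xi<\alpha$. If
$\delta\leq\alpha$ is a limit ordinal, then for all large $\xi<\delta$ both
$\rho(\xi,\alpha)-\rho(\xi,\delta)$ and $h(\xi,\alpha)-h(\xi,\delta)$ equal $h(\delta,\alpha)$, so
$a_\alpha(\xi)=a_\delta(\xi)$. Consequently, for $\beta<\alpha$ the set where $a_\alpha\uhr\beta$ and
$a_\beta$ differ has no limit point $\delta\leq\beta$, and thus it is finite.

Suppose that $a\uhr\alpha=^*a_\alpha$ for all $\alpha$. By Fodor's lemma there are $\eta$ and a stationary
set $S$ of limit ordinals above $\eta$ such that for $\alpha\in S$ the functions $a_\alpha$ and $a$ agree on
$(\eta,\alpha)$, and $\rho(\eta,\alpha)$ does not depend on $\alpha\in S$. Let $\alpha<\alpha'$ be in $S$. For
$\xi\in(\eta,\alpha)$ we have $\rho(\xi,\alpha)=a(\xi)+h(\xi,\alpha)$, where $h(\xi,\alpha)$ is determined by
$\xi$ and the values $\rho(\zeta,\alpha)$, $\eta\leq\zeta<\xi$. The same holds for $\alpha'$. By induction,
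$\rho(\xi,\alpha)=\rho(\xi,\alpha')$ for all $\xi\in[\eta,\alpha)$. Hence $h(\alpha,\alpha')=0$, which gives
$C_\alpha=C_{\alpha'}\cap\alpha$. The club $\bigcup_{\alpha\in S}C_\alpha$ now contradicts the choice of the
sets $C_\alpha$.
\end{proof}

Let $T=\bigcup_{\alpha<\kappa}\{t\in\mathbb Z^\alpha:t=^*a_\alpha\}$. This is a tree of size and height
$\kappa$, closed under initial segments, with no cofinal branch. Let $\ell(t)$ be the length of $t$, let
$\Delta(s,t)$ be the length of the longest common initial segment of $s$ and $t$, and let
$T^*=\{t\in T:\cf(\ell(t))>\w\}$. For $t\in T^*$ and $\beta<\ell(t)$ put
$$W(t,\beta)=\{s\in T:\beta\leq\Delta(s,t)<\ell(t)\}.$$
This is the set of nodes which extend $t\uhr\beta$ but do not extend $t$.

\begin{lemma}\label{tree}
For every choice of ordinals $\beta_t<\ell(t)$, $t\in T^*$, there is a countable $Q\subset T$ such that
$T=Q\cup\bigcup_{t\in Q\cap T^*}W(t,\beta_t)$.
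\end{lemma}
\begin{proof}
Denote the right-hand side by $W[Q]$, and call a set \emph{small} if it is contained in $W[Q]$ for some
countable $Q$. Suppose that $T$ is not small. Let $S$ be the subtree consisting of all $t\in T$ whose set of
extensions is not small. Fix $\alpha<\kappa$ and a countable $N\prec H(\chi)$ containing $\alpha$ and all the
objects above.

Let $s\in T\setminus W[T\cap N]$. We show by induction on $\gamma\in N\cap\kappa$ that $\gamma\leq\ell(s)$ and
$s\uhr\gamma\in N$. The successor step follows from $s\notin N$ and $\mathbb Z\subset N$. Let $\gamma$ be a limit
ordinal and $\delta=\sup(N\cap\gamma)\leq\ell(s)$. Since $s\uhr\delta=^*a_\gamma\uhr\delta$, there is
$\gamma'\in N\cap\gamma$ such that $s$ and $a_\gamma$ agree on $[\gamma',\delta)$. The node
$$t=(s\uhr\gamma')\cup(a_\gamma\uhr[\gamma',\gamma))$$
belongs to $T\cap N$, and $t\uhr\delta=s\uhr\delta$. If $\cf(\gamma)=\w$, then $\delta=\gamma$ and
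$t=s\uhr\gamma$. Otherwise $t\in T^*$ and $\beta_t<\delta$, so $s\notin W(t,\beta_t)$ again gives
$t=s\uhr\gamma$.

In particular $s\uhr\alpha\in N$. If the set of extensions of $s\uhr\alpha$ were small, then by elementarity it
would be contained in $W[T\cap N]$, contrary to the choice of $s$. So $S$ has a node of length $\alpha$. On the
other hand, every node of $S$ of length $\alpha$ has an extension outside $W[T\cap N]$, and hence belongs to $N$.
Thus $S$ has height $\kappa$ and countable levels. By Kurepa's theorem (see \cite[\S 7]{Kan03}), a tree of regular
height $\kappa\geq\w_2$ with countable levels has a cofinal branch. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Since $\kappa\leq\hot c$, we can fix distinct reals $r_\xi$, $\xi<\kappa$. Put $r^0_\xi=r_\xi$ and
$r^1_\xi=-r_\xi$. For $\varepsilon<2$, $t\in T^*$, $\gamma,\beta<\ell(t)$, and a rational
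$y>r^\varepsilon_\gamma$, let
$$W^\varepsilon(t,\gamma,\beta,y)=\{s\in W(t,\beta):r^\varepsilon_\gamma<r^\varepsilon_{\Delta(s,t)}<y\}.$$
Let $K$ be the Stone space of the algebra of subsets of $T$ generated by these sets and the singletons. It has
weight $\kappa$, and we identify $T$ with the set of principal ultrafilters, which are isolated in $K$. For fixed
$\varepsilon,t,\gamma$ the sets $W^\varepsilon(t,\gamma,\beta,y)$ form a downward directed family. Let
$K^\varepsilon(t,\gamma)$ be the compact, possibly empty, set of ultrafilters containing all of them. Define
$$X_\varepsilon=T\cup\bigcup\{K^\varepsilon(t,\gamma):t\in T^*,\ \gamma<\ell(t)\}\subset K.$$

We first check that $K^0(t,\gamma)\cap K^1(t',\gamma')=\emptyset$. If $t=t'$, this holds because for suitable
$y,y'$ the intervals $(r_\gamma,y)$ and $(-y',r_{\gamma'})$ are disjoint. If $t\neq t'$, we may assume by symmetry
that $\Delta(t,t')<\ell(t)$. Choose $\beta$ with $\Delta(t,t')<\beta<\ell(t)$. Then $\Delta(s,t')=\Delta(t,t')$ for
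all $s\in W(t,\beta)$, so $W(t,\beta)\cap W(t',\beta')=\emptyset$ for all large $\beta'<\ell(t')$.

It follows that $X_0\cap X_1=T$. Therefore $\{\la s,s\ra:s\in T\}$ is the intersection of $X_0\times X_1$ with the
diagonal of $K^2$. It is closed in $X_0\times X_1$, consists of isolated points, and has size $\kappa$.

It remains to prove that $X_0$ is Menger, the case of $X_1$ being symmetric. Put
$P_s=\{s\}\cup\bigcup_{\gamma<\ell(s)}K^0(s,\gamma)$ for $s\in T^*$, and $P_s=\{s\}$ for $s\in T\setminus T^*$.
Then $X_0=\bigcup_{s\in T}P_s$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $t\in T^*$, and let $\U_n$, $n\in\w$, be covers of $X_0$ by open subsets of $K$.
There are $\beta<\ell(t)$ and finite $\V_n\subset\U_n$ such that $\bigcup_n\V_n$ covers $P_s$ for all
$s\in\{t\}\cup W(t,\beta)$.}

\smallskip
By compactness, for every $\gamma<\ell(t)$ and $n\in\w$ there is a set
$$W_{\gamma,n}=W^0(t,\gamma,\beta_{\gamma,n},y_{\gamma,n})$$
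such that the corresponding clopen subset $\widehat W_{\gamma,n}$ of $K$ is covered by finitely many elements of
$\U_n$. The subspace $\{r_\gamma:\gamma<\ell(t)\}$ of the Sorgenfrey line is Lindel\"of and has size less than
$\hot d$, so it is Menger. Hence there are finite sets $\Gamma_n\subset\ell(t)$ such that
\begin{equation}\label{eq3}
\{r_\xi:\xi<\ell(t)\}\subset\bigcup_{n\in\w}\bigcup_{\gamma\in\Gamma_n}[r_\gamma,y_{\gamma,n}).
\end{equation}
As $\cf(\ell(t))>\w$, there is $\beta<\ell(t)$ greater than all $\gamma$ and $\beta_{\gamma,n}$ with $n\in\w$ and
$\gamma\in\Gamma_n$. It suffices to show that the sets $\widehat W_{\gamma,n}$, $\gamma\in\Gamma_n$, cover all the
required points other than $t$ itself.

Let $s\in W(t,\beta)$ and $\xi=\Delta(s,t)$. By (\ref{eq3}) there are $n$ and $\gamma\in\Gamma_n$ with
$r_\xi\in[r_\gamma,y_{\gamma,n})$. Since $\xi\geq\beta$, we have $\xi\neq\gamma$ and $\xi>\beta_{\gamma,n}$. So
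$W_{\gamma,n}$ contains every $s'$ with $\Delta(s',t)=\xi$, in particular $s$. If moreover $s\in T^*$ and
$s\not\subset t$, then $W(s,\xi+1)\subset W_{\gamma,n}$, and hence $P_s\subset\widehat W_{\gamma,n}$.

We are left with the sets $K^0(s,\gamma')$ where $s\in T^*$, $s\subset t$, and $\ell(s)\geq\beta$. This includes the
case $s=t$. Use (\ref{eq3}) to choose $n$ and $\gamma\in\Gamma_n$ with $r_{\gamma'}\in[r_\gamma,y_{\gamma,n})$. Since
$\Delta(s',s)=\Delta(s',t)$ for every $s'$ which does not extend $s$, we have
$W^0(s,\gamma',\beta_{\gamma,n},y_{\gamma,n})\subset W_{\gamma,n}$. Thus
$K^0(s,\gamma')\subset\widehat W_{\gamma,n}$, which proves the Claim.

\smallskip
Now let $\U_n$, $n\in\w$, be covers of $X_0$ by open subsets of $K$, and split $\w$ into infinite sets $A_m$,
$m\in\w$. For $t\in T^*$ and $m\in\w$ apply the Claim to $t$ and $\la\U_n:n\in A_m\ra$ to get an ordinal
$\beta^m_t$. Let $\beta_t=\sup_m\beta^m_t<\ell(t)$, and let $Q=\{t_m:m\in\w\}$ be given by Lemma~\ref{tree}. For each
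$m$ we can choose finite $\V_n\subset\U_n$, $n\in A_m$, which together cover $P_{t_m}$ and, if $t_m\in T^*$, all
$P_s$ with $s\in W(t_m,\beta_{t_m})$. Then $\bigcup_{n\in\w}\V_n$ covers $X_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equicon}]
A weakly compact cardinal remains weakly compact in $L$, where CH holds. So one direction follows from
Theorem~\ref{main2}(1).

Conversely, assume the statement. Then the product of any two Menger sets of reals is Menger. By the results of
\cite{STZ21} quoted in the introduction, $\hot d>\hot r\geq\w_1$, and every union of fewer than $\hot d$ Menger sets
of reals is Menger. A dominating family of size $\hot d$ is not Menger, and it is a union of $\cf(\hot d)$ sets of
size less than $\hot d$, each of which is Menger. Hence $\hot d$ is regular. By Theorem~\ref{main3} the principle
$\square(\hot d)$ fails, and therefore $\hot d$ is weakly compact in $L$ by \cite{Tod87}.
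\end{proof}

\end{document}
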